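\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{conjecture}[lemma]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Hyperbolic Slices of Codimension at Least Five Are Typically Not Polytopal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hyperbolic slice of codimension $s$ is the set of monic real-rooted polynomials of degree $n$ whose first $s$ non-leading coefficients are prescribed. It is stratified by the multiplicities of the roots, and Lien and Schabert conjectured that the strata always form the face lattice of a convex polytope. We disprove this conjecture. For each $s\geq 5$ it fails for every slice of large degree whose normalized power sums lie in a given compact set of nondegenerate moment vectors. The bound $s\geq 5$ is sharp. To prove this we follow the curves on which the first $s-1$ power sums are constant, and show that polytopality would straighten an explicit planar $3$-web which cannot be straightened.
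\end{abstract}

\maketitle

\section{Introduction}

A symmetric polynomial of degree at most $s$ is constant on the common level sets of the power sums $p_k=x_1^k+\dots+x_n^k$, $1\leq k\leq s$. The shape of these level sets therefore governs many questions in symmetric real algebraic geometry. It underlies the degree principle for nonnegativity~\cite{Ti},~\cite{R}, the test sets for reflection groups of Acevedo and Velasco~\cite{AV}, and results on the cohomology of symmetric semialgebraic sets~\cite{BR}.

By symmetry it is enough to look inside one chamber. For $y\in\RR^n$ and $2\leq s<n$ define the \emph{slice}
\[
\Z_y^s:=\{x\in\RR^n:\ x_1\leq\dots\leq x_n,\ \ p_k(x)=p_k(y)\text{ for }1\leq k\leq s\}.
\]
By Newton's identities, $x\mapsto\prod_i(t-x_i)$ identifies $\Z_y^s$ with the set of monic real-rooted polynomials which share their first $s$ non-leading coefficients with $\prod_i(t-y_i)$. A \emph{cut} of $x$ is an index $i$ with $x_i<x_{i+1}$. For $T\subseteq\{1,\dots,n-1\}$ the \emph{stratum} $\Z_y^s(T)$ consists of the points of $\Z_y^s$ all of whose cuts lie in $T$. The strata and the empty set, ordered by inclusion, form the \emph{hyperbolic poset} $\LL_y^s$. The slice is \emph{generic} if each of its points has at least $s$ distinct coordinates.

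Slices are curved, but they resemble convex polytopes in many ways, as the following results show.

\begin{theorem*}[Arnold \cite{Ar}, Givental \cite{Gi}, Kostov \cite{Ko}]
Every nonempty stratum of $\Z_y^s$ is contractible.
\end{theorem*}

\begin{theorem*}[Lien \cite{Li}]
The poset $\LL_y^s$ is a graded, atomic and coatomic lattice.
\end{theorem*}

\begin{theorem*}[Lien--Schabert \cite{LS}]
If $\Z_y^s$ is generic and of dimension $n-s$, then the dual of $\LL_y^s$ is the face lattice of a shellable simplicial sphere of dimension $n-s-1$.
\end{theorem*}

Call a poset \emph{polytopal} if it is isomorphic to the face lattice of a convex polytope. Lien~\cite{Li} raised the question whether $\LL_y^s$ is always polytopal, and Lien and Schabert~\cite{LS} conjectured that it is.

In this note we show that the conjecture is false, and that for fixed $s\geq5$ and large $n$ its failure is the rule. Our starting point is the method of Acevedo and Velasco~\cite{AV}. They fix all basic invariants but one and use the factorization of the Jacobian to show that, on the resulting curve, the remaining invariant can only be extremal on a reflecting hyperplane. We apply this inside the faces of the chamber to locate many vertices of a slice, and then show that no polytope has this pattern of vertices.

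The \emph{moment vector} of $y\in\RR^n$ is $m(y):=\frac1n(p_1(y),\dots,p_s(y))$. We call $m\in\RR^s$ \emph{nondegenerate} if the Hankel matrix $(m_{i+j})_{0\leq i,j\leq\lfloor s/2\rfloor}$, with $m_0:=1$, is positive definite. This holds for the moments of any probability measure with infinite support. Our main result is the following.

\begin{theorem}\label{ThmA}
Let $s\geq5$ and let $\mathcal{M}\subseteq\RR^s$ be a compact set of nondegenerate vectors. There is an integer $n_0$ such that $\LL_y^s$ is not polytopal whenever $n\geq n_0$, $y\in\RR^n$ and $m(y)\in\mathcal{M}$.
\end{theorem}

The poset does not change when $y$ is multiplied by a positive number, and the moment vector of $\frac1n(1,2,\dots,n)$ tends to that of the uniform measure on $[0,1]$. So for every $s\geq 5$ the slice through $(t-1)(t-2)\cdots(t-n)$ is a counterexample once $n$ is large. Our proof uses compactness and does not give a numerical value for $n_0$.

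The hypothesis $s\geq5$ cannot be relaxed. In fact there is a sharp threshold.

\begin{cor}\label{corThreshold}
Fix $s\geq2$ and let $y$ be uniformly distributed on the unit sphere of $\RR^n$, $n>s$. The probability that $\LL_y^s$ is polytopal equals $1$ if $s\leq4$, and tends to $0$ as $n\to\infty$ if $s\geq5$.
\end{cor}

The obstruction comes from web geometry (see Section~\ref{S:Prelims} for definitions). A function $f(a,b)$ determines a planar $3$-web, formed by the level curves of $a$, $b$ and $f$. We call $f$ stretchable if, on every finite grid, the sign of $f(a,b)-c$ is the sign of a $3\times3$ determinant whose rows depend on $a$, $b$ and $c$ respectively. The determinants used for different grids need not be related and may degenerate as the grid is refined. Our second result says that, when the web has nonzero curvature, they nevertheless produce a smooth linearization.

\begin{theorem}\label{ThmB}
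If $f$ is stretchable at a point where the curvature of its web is nonzero, then the web of $f$ is linearizable on some nonempty open set.
\end{theorem}

We will see that if Theorem~\ref{ThmA} were false then the function
\begin{equation}\label{eq:fs}
f_s(a,b):=\begin{cases}(b-a)(a+b)^{1/(s-1)}&\text{if $s$ is odd,}\\ (ab)^{(s-2)/s}(a+b)^{2/s}&\text{if $s$ is even,}\end{cases}
\qquad 0<a<b,
\end{equation}
would be stretchable. Together with Theorem~\ref{ThmB}, the next result rules this out.

\begin{theorem}\label{ThmC}
For $s\geq5$ the web of $f_s$ has nowhere vanishing curvature and is not linearizable on any nonempty open set.
\end{theorem}

Slices can be defined for any finite reflection group, by fixing its first $s$ basic invariants inside a chamber. Theorem~\ref{ThmA} also gives non-polytopal slices for $B_n$ when $s\geq5$ (Remark~\ref{remB}). The chamber of $B_n$ has one more wall than that of the symmetric group, so we expect the threshold to drop by one.

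\begin{conjecture}
Fix $s\geq4$. The probability that the $B_n$-slice of codimension $s$ through a uniformly distributed point of the unit sphere has a polytopal poset of strata tends to $0$ as $n\to\infty$.
\end{conjecture}

\section{Preliminaries}\label{S:Prelims}

We first translate polytopality into linear algebra. This is a form of Gale duality, the usual link between non-realizable vector configurations and non-polytopal spheres (see~\cite[Chapter 9]{OM}).

\begin{lemma}\label{Gale}
If $\LL_y^s$ is polytopal, there are vectors $v_0,v_1,\dots,v_{n-1}$ in a real vector space such that $\Z_y^s(T)\neq\emptyset$ if and only if $v_0$ is a nonnegative combination of the $v_i$, $i\in T$. If $T$ is minimal with this property, then these $v_i$ are linearly independent and all coefficients of the combination are positive.
\end{lemma}

\begin{proof}
Fix an isomorphism of $\LL_y^s$ with the face lattice of a polytope $\Pi$. In both lattices the meet is the intersection. Let $\Pi_i$ be the face corresponding to $\Z_y^s\cap\{x_i=x_{i+1}\}$, so that $\Z_y^s(T)$ corresponds to $\bigcap_{i\notin T}\Pi_i$. Choose an affine function $g_i$ on the affine hull of $\Pi$ which is nonnegative on $\Pi$ and whose zero set in $\Pi$ is $\Pi_i$. Every facet is an intersection of some of the $\Pi_i$, hence is one of them, so the inequalities $g_i\geq0$ define $\Pi$. The image of $(g_1,\dots,g_{n-1})$ is an affine subspace of $\RR^{n-1}$, which we write as $\{g:\sum_i g_iv_i=v_0\}$. It contains a nonnegative vector supported in $T$ exactly when $\bigcap_{i\notin T}\Pi_i\neq\emptyset$. The last claim is Carath\'eodory's theorem for cones.
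\end{proof}

Throughout, smooth means $C^\infty$.

\begin{definition}
Let $f(a,b)$ be a smooth function on an open subset of $\RR^2$ whose partial derivatives $f_a,f_b$ never vanish. The \emph{web} of $f$ consists of the three foliations by level curves of $a$, $b$ and $f$. Its \emph{curvature} is $\partial_a\partial_b\log|f_a/f_b|$. A \emph{linearization} on an open set $U$ is a diffeomorphism of $U$ onto an open subset of $\RR\PP^2$ which maps every leaf into a line.
\end{definition}

Reparametrizing $a$, $b$ or $f$ changes neither the web nor the set where its curvature vanishes.

\begin{definition}
The function $f$ is \emph{stretchable} at $(a_0,b_0)$ if $(a_0,b_0,f(a_0,b_0))$ has a neighborhood $I_1\times I_2\times I_3$ with the following property. For all finite sets $G_i\subseteq I_i$ there are maps $\alpha:G_1\to\RR^3$, $\beta:G_2\to\RR^3$ and $\gamma:G_3\to\RR^3$ such that $\det(\alpha(a),\beta(b),\gamma(c))$ has the sign of $f(a,b)-c$ whenever the latter is nonzero.
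\end{definition}

We use two known theorems on webs. The first is the theorem of Thomsen and Blaschke that a web in which all small hexagons close has zero curvature~\cite{BB}, in the following form.

\begin{theorem}\label{Thomsen}
If the curvature does not vanish on an open rectangle $I_1\times I_2$, then there are $a_1,a_2,a_3\in I_1$ and $b_1,b_2,b_3\in I_2$ with
\[
f(a_1,b_2)=f(a_2,b_1),\qquad f(a_3,b_1)=f(a_1,b_3),\qquad f(a_2,b_3)\neq f(a_3,b_2).
\]
\end{theorem}

The second goes back to Bol and Bor\r{u}vka. Proofs, with the bound $15$, are given by Grifone, Muzsnay and Saab~\cite{GMS} and by Goldberg and Lychagin~\cite{GL}.

\begin{theorem}\label{Finite}
At a point where its curvature is nonzero, a web has only finitely many germs of linearizations up to composition with projective transformations.
\end{theorem}

We apply Theorem~\ref{Finite} only to webs with an infinitesimal symmetry. Linearizations of such webs are studied in detail by Agafonov~\cite{Ag}.

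\section{Geometry of curves in the faces of the chamber}

In this section we construct vertices of $\Z_y^s$ as points of curves in the larger slice $\Z_y^{s-1}$. The first lemma is essentially contained in~\cite{Ar} and~\cite{Ko}. We give a short proof, which combines the extremal argument of~\cite{AV} with a classical count of sign changes.

\begin{lemma}\label{Curve}
Let $s\geq3$, $|T|=s-1$ and $\Gamma:=\Z_y^{s-1}(T)$. Suppose $x',x''\in\Gamma$ have exactly $s-2$ cuts each and $p_s(x')<p_s(y)<p_s(x'')$. Then $\Z_y^s(T)$ is a single point, whose set of cuts is $T$. In particular, $T$ is minimal among the sets with $\Z_y^s(T)\neq\emptyset$.
\end{lemma}

\begin{proof}
The points of the chamber with cuts in $T$ are given by values $\xi_1\leq\dots\leq\xi_s$ repeated with fixed multiplicities $n_1,\dots,n_s$. We claim that if $\xi\neq\tilde\xi$ have the same power sums $p_1,\dots,p_r$, then the sequence $\xi_j-\tilde\xi_j$ changes sign at least $r$ times. Indeed,
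\[
\sum_j n_j\int_{\tilde\xi_j}^{\xi_j}g(t)\,dt=0
\]
for every polynomial $g$ of degree less than $r$. If $i<j$ and the $i$-th and $j$-th intervals of integration have opposite orientations, then the first lies to the left of the second, because both sequences are ordered. With fewer than $r$ sign changes we could therefore choose $g$ whose sign inside each interval is the orientation of that interval, and the sum would be positive.

Taking $r=s$ shows that $p_s$ is injective on $\Gamma$. Taking $r=s-1$ shows that for distinct $\xi,\tilde\xi\in\Gamma$ the $s$ differences $\xi_j-\tilde\xi_j$ alternate strictly in sign. If $\xi_i=\xi_{i+1}$ the $i$-th difference is at least the next one, so it is positive. If $\tilde\xi_j=\tilde\xi_{j+1}$ the $j$-th difference is likewise negative. Thus $i$ and $j$ have different parity. It follows that at most two points of $\Gamma$ have fewer than $s-1$ cuts, and these are $x'$ and $x''$.

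The Jacobian of $(p_1,\dots,p_s)$ with respect to $\xi$ is a nonzero multiple of $\prod_{i<j}(\xi_j-\xi_i)$. So every point of $\Gamma$ other than $x'$ and $x''$ is mapped to an interior point of the compact set $p_s(\Gamma)\subseteq\RR$. The same formula on the face of $x'$ and the implicit function theorem allow us to open the missing cut of $x'$ while keeping $p_1,\dots,p_{s-1}$ fixed, so $\Gamma$ is infinite. Hence $p_s(\Gamma)$ is an infinite compact set with at most two boundary points, and it must be the interval $[p_s(x'),p_s(x'')]$. The value $p_s(y)$ is thus attained exactly once, at a point different from $x'$ and $x''$.
\end{proof}

To find the endpoints $x'$ and $x''$ it is convenient to allow real multiplicities.

\begin{definition}
Let $m\in\RR^s$. A \emph{quadrature} for $m$ with cuts $0<t_1<\dots<t_{s-2}<1$ is a sequence of nodes $\xi_1<\dots<\xi_{s-1}$ such that, with $t_0=0$ and $t_{s-1}=1$,
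\[
\sum_{j=1}^{s-1}(t_j-t_{j-1})\xi_j^k=m_k\qquad(1\leq k\leq s-1).
\]
Its \emph{defect} is $m_s-\sum_j(t_j-t_{j-1})\xi_j^s$.
\end{definition}

By the implicit function theorem, a quadrature persists under small changes of $m$ and of the cuts, and its defect varies continuously. If $m=m(y)$ and the numbers $nt_j$ are integers, a quadrature is a point $x\in\Z_y^{s-1}$ with cuts $nt_1,\dots,nt_{s-2}$, and its defect is $\frac1n(p_s(y)-p_s(x))$.

The function $f_s$ appears when the two outer nodes are far away and have small weights. Let $d$ be the even element and $\ell$ the odd element of $\{s-1,s\}$.

\begin{lemma}\label{Limit}
Let $s\geq5$ and let $m\in\RR^s$ be nondegenerate. There are constants $\kappa>0$, $\lambda\neq0$, $0<\sigma_1<\dots<\sigma_{s-4}<1$ and a neighborhood $\mathcal{N}$ of $(1,2,f_s(1,2))$ with the following property. If $(a,b,c)\in\mathcal{N}$ and $c\neq f_s(a,b)$, then for all small $\epsilon>0$ there is a quadrature for $m$ with cuts
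\begin{equation}\label{eq:cuts}
\kappa\epsilon^da^\ell,\quad \sigma_1+\lambda\epsilon^{d-s+2}c,\quad \sigma_2,\ \dots,\ \sigma_{s-4},\quad 1-\kappa\epsilon^db^\ell
\end{equation}
whose defect has the sign of $f_s(a,b)-c$.
\end{lemma}

\begin{proof}
We first choose the inner nodes. Since $m$ is nondegenerate, Gaussian quadrature gives a positive measure with $d/2$ atoms and moments $m_0,\dots,m_{d-1}$. Its $d$-th moment falls short of $m_d$ by the squared norm of the monic orthogonal polynomial of degree $d/2$. The moments of orders $0,\dots,d-1$ are local coordinates on the space of measures with $d/2$ atoms, and $d/2\leq s-3$ because $s\geq5$. So we may add atoms of small weight, if necessary, and correct the others. We obtain nodes $\xi_1<\dots<\xi_{s-3}$ with weights $\omega_j>0$ whose moments of orders $0,\dots,d$ are $m_0,\dots,m_{d-1},m_d-\kappa$, where $\kappa>0$. Put $\sigma_j:=\omega_1+\dots+\omega_j$.

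For small $\tau$ replace $\omega_1,\omega_2$ by $\omega_1+\tau,\omega_2-\tau$, and move the nodes so that the moments of orders at most $s-3$ are unchanged. Let $g_k(\tau)$ be the $k$-th moment of the resulting measure. Let $H$ be a monic polynomial of degree $s-2$ with critical points $\xi_1,\dots,\xi_{s-3}$. Differentiating the integral of $H$ at $\tau=0$ gives $g_{s-2}'(0)=H(\xi_1)-H(\xi_2)$, which is nonzero by Rolle's theorem. Put $\lambda:=-\kappa/g_{s-2}'(0)$.

Now take the cuts~\eqref{eq:cuts} and place the outer nodes at $z_1/\epsilon$ and $z_2/\epsilon$, where $z_1<0<z_2$. They contribute $\kappa\epsilon^{d-k}q_k$ to the $k$-th moment, with
\[
q_k:=a^\ell z_1^k+b^\ell z_2^k.
\]
Below, $O(\epsilon^j)$ stands for $\epsilon^j$ times a function of $(\epsilon,a,b,c,z_1,z_2)$ which is smooth near $\epsilon=0$. We solve the equations of orders $k\leq s-3$ for the inner nodes. The inner nodes then contribute $g_k(\lambda\epsilon^{d-s+2}c)+O(\epsilon^{d-s+3})$ to the $k$-th moment. Let $\chi_k$ be $1$ for even $k$ and $0$ for odd $k$. For either parity of $s$, the remaining two equations become
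\begin{equation}\label{eq:outer}
q_{s-2}=c+O(\epsilon),\qquad q_{s-1}=\chi_{s-1}+O(\epsilon),
\end{equation}
and the defect equals $\kappa\epsilon^{d-s}(\chi_s-q_s+O(\epsilon))$.

The conditions $q_{s-1}=\chi_{s-1}$ and $q_s=\chi_s$ say that $q_\ell=0$ and $q_d=1$. They are satisfied by $z_1=-\rho/a$ and $z_2=\rho/b$, where $\rho>0$ and $\rho^d(a^{\ell-d}+b^{\ell-d})=1$. For these values
\[
q_{s-2}=\rho^{s-2}\big((-1)^sa^{\ell-s+2}+b^{\ell-s+2}\big)=f_s(a,b).
\]
The Jacobian of $(q_{s-2},q_{s-1})$ with respect to $(z_1,z_2)$ is nonzero. So~\eqref{eq:outer} has a smooth solution for $(a,b,c)$ near $(1,2,f_s(1,2))$ and $\epsilon$ near $0$, and at $\epsilon=0$ this solution satisfies $q_s=\chi_s$ when $c=f_s(a,b)$. Finally, for fixed $a$ and $b$, the vanishing of $z^{s-3}(z-z_1)(z-z_2)$ at $z_1$ and $z_2$ gives
\[
\frac{\mathrm{d}q_s}{s}-(z_1+z_2)\frac{\mathrm{d}q_{s-1}}{s-1}+z_1z_2\frac{\mathrm{d}q_{s-2}}{s-2}=0.
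\]
At $\epsilon=0$ we thus have $\partial q_s/\partial c=-sz_1z_2/(s-2)>0$, and $\chi_s-q_s$ has the sign of $f_s(a,b)-c$.
\end{proof}

\section{Proofs of the main results}

We first deduce Theorem~\ref{ThmA} and its corollary from Theorems~\ref{ThmB} and~\ref{ThmC}. The proofs of those two theorems come afterwards and do not involve slices.

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Suppose the statement fails. Then there is a sequence of points $y\in\RR^n$, with $n\to\infty$, such that $\LL_y^s$ is polytopal and $m(y)$ converges to a nondegenerate vector $m$. We will show that $f_s$ is stretchable at $(1,2)$, contradicting Theorems~\ref{ThmB} and~\ref{ThmC}.

Let $F:=f_s(a,b)-c$ and let $\mathcal{N}$ be as in Lemma~\ref{Limit}. The partial derivatives of $F$ are nonzero. So we can choose values $a_\pm,b_\pm,c_\pm$ and then a neighborhood $I_1\times I_2\times I_3\subseteq\mathcal{N}$ of $(1,2,f_s(1,2))$ such that, for $(b,c)\in I_2\times I_3$, the points $(a_\pm,b,c)$ lie in $\mathcal{N}$ and $\pm F(a_\pm,b,c)>0$, and similarly for the other two variables. Let $G_i\subseteq I_i$ be finite and put $G:=G_1\times G_2\times G_3$. Moving the elements of $G_3$ slightly preserves all nonzero signs of $F$ on $G$, so we may assume that $F$ has no zeros on $G$.

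Let $\tilde G$ consist of $G$ and the triples obtained from it by replacing one coordinate by one of the corresponding values $a_\pm,b_\pm,c_\pm$. Call $P,P'\in\tilde G$ \emph{opposite} if they differ in exactly one coordinate and $F(P)F(P')<0$. Two elements of $G$ which differ in one coordinate are either opposite or both opposite to a third triple. Hence any two elements of $G$ are joined by a chain of opposite pairs.

Fix $\epsilon$ so small that Lemma~\ref{Limit} applies to all of $\tilde G$. Then take $y$ far out in our sequence and replace each cut $t$ in~\eqref{eq:cuts} by $\lfloor nt\rfloor/n$. For every $P=(a,b,c)\in\tilde G$ we obtain a point $x_P\in\Z_y^{s-1}$ such that $p_s(y)-p_s(x_P)$ has the sign of $F(P)$. Its set of cuts has $s-2$ elements and the form
\[
T(P)=E\cup\{i(a),j(b),k(c)\},
\]
where $E$ is a fixed set of size $s-5$ and $i,j,k$ are injective. If $P$ and $P'$ are opposite, Lemma~\ref{Curve} applies to $T=T(P)\cup T(P')$. By Lemma~\ref{Gale}, the $s-1$ vectors $v_r$, $r\in T$, are independent and
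\begin{equation}\label{eq:positive}
v_0=\sum_{r\in T}g_rv_r\qquad\text{with all }g_r>0.
\end{equation}
So $v_0$ and the $v_r$ with $r\in T(P)$ form a basis of their span, and the same holds for $P'$. Consequently the space spanned by $v_0$ and the $v_r$, $r\in T(P)$, is one and the same $(s-1)$-dimensional space for all $P$ occurring in our chains.

Its quotient by $v_0$ and the $v_r$, $r\in E$, is three-dimensional. Let $\alpha(a),\beta(b),\gamma(c)$ be the classes of $v_{i(a)},v_{j(b)},v_{k(c)}$, which form a basis of the quotient. If $(a,b,c)$ and $(a,b,c')$ are opposite, then~\eqref{eq:positive} becomes a linear relation with positive coefficients among $\alpha(a),\beta(b),\gamma(c),\gamma(c')$. Therefore $\det(\alpha(a),\beta(b),\gamma(c))$ and $\det(\alpha(a),\beta(b),\gamma(c'))$ have opposite signs. The same holds in the other two variables, so the sign of $F\cdot\det(\alpha,\beta,\gamma)$ is constant along chains, and hence on $G$. For a suitable identification of the quotient with $\RR^3$ this sign is positive. Thus $f_s$ is stretchable at $(1,2)$.
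\end{proof}

\begin{proof}[Proof of Corollary~\ref{corThreshold}]
We may replace $y$ by a standard Gaussian vector. Then $m(y)$ converges in probability to the moment vector of the normal law, and Theorem~\ref{ThmA} settles the case $s\geq5$.

The points with fewer than $s$ distinct coordinates are mapped by $(p_1,\dots,p_s)$ into an algebraic hypersurface. So, almost surely, $\Z_y^s$ is generic and of dimension $n-s$. By the theorem of Lien and Schabert, $\LL_y^s$ is then dual to a simplicial $(n-s-1)$-sphere, which has at most $n-1$ vertices. Mani~\cite{Ma} proved that a simplicial $(r-1)$-sphere with at most $r+3$ vertices is the boundary complex of a polytope. This applies when $s\leq4$, and we pass to the polar polytope.
\end{proof}

\begin{remark}\label{remB}
The group $B_n$ has chamber $0\leq x_1\leq\dots\leq x_n$ and basic invariants $p_2,p_4,\dots,p_{2n}$. For large $t$ the map $x\mapsto(\sqrt{x_i+t})_i$ identifies $\Z_y^s$, with its strata, with a $B_n$-slice of codimension $s$ which misses the wall $x_1=0$. So every hyperbolic poset also occurs for $B_n$.
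\end{remark}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
After changing the signs of variables we may assume that $f_a,f_b>0$ and that the signs to be realized are those of $F:=f(a,b)+c$. Let $S:=\{F=0\}$. A point is \emph{above} if $F>0$ and \emph{below} if $F<0$. A \emph{box} is a product of three open real intervals which meets $S$. We work near the given point of $S$, where the curvature is nonzero.

Taking an ultraproduct over all finite grids, we obtain an ordered field $\KK\supseteq\RR$ and vectors $\alpha(a),\beta(b),\gamma(c)\in\KK^3$, defined for all real $(a,b,c)$ in a box, whose determinant has the sign of $F$ off $S$. For positive $u,v\in\KK$ write $u\lesssim v$ if $u\leq Nv$ for some integer $N$, and $u\asymp v$ if also $v\lesssim u$. An element bounded in absolute value by an integer is \emph{finite}. It differs by an infinitesimal from a unique real number, its \emph{standard part}. A positive function has \emph{constant magnitude} if any two of its values are related by $\asymp$. Our aim is to normalize the vectors so that their standard parts define a linearization.

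\smallskip
\emph{Step 1: a normal form with monotone entries.}
Close to the given point, and for fixed $b<b'$, the determinant $\det(\alpha(a),\beta(b),\beta(b'))$ is nonzero and its sign does not depend on $a$. To see this, let $a\leq a'$ be so close that $f(a',b)<f(a,b')$, and let $\bar\alpha$ be a convex combination of $\alpha(a)$ and $\alpha(a')$ over $\KK$. The elements $\det(\bar\alpha,\beta(b),\gamma(c))$ and $\det(\bar\alpha,\beta(b'),\gamma(c))$ are both positive for one value of $c$ and have opposite signs for another. So $\bar\alpha\times\beta(b)$ and $\bar\alpha\times\beta(b')$ are independent, that is, $\det(\bar\alpha,\beta(b),\beta(b'))\neq0$. The sign is therefore locally constant in $a$, hence constant. The same holds with $a$ and $b$ exchanged.

Let $O=(a_0,b_0,c_0)$ be below and very near the given point. The rays from $O$ in the positive coordinate directions meet $S$ at $a=a^*$, $b=b^*$ and $c=c^*$. Put $Q:=(a_0,a^*)\times(b_0,b^*)\times(c_0,c^*)$ and use $\alpha(a_0),\beta(b_0),\gamma(c_0)$ as a basis. The determinant is now positive below and negative above. Since $(a,b_0,c_0)$ is below for $a<a^*$, the first coordinate of $\alpha(a)$ is positive, and similarly for $\beta$ and $\gamma$. After positive rescalings,
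\[
\alpha=(1,-A_1,-A_2),\qquad\beta=(-B_1,1,-B_2),\qquad\gamma=(-C_1,-C_2,1),
\]
where $A_i=A_i(a)$, $B_i=B_i(b)$ and $C_i=C_i(c)$ vanish at $O$. Then $\det(\alpha,\beta,\gamma)=1-\Theta$ with
\[
\Theta=A_1B_1+A_2C_1+B_2C_2+A_1B_2C_1+A_2B_1C_2=:M_1+M_2+M_3+M_4+M_5.
\]
We have $\Theta(a,b,c_0)=A_1(a)B_1(b)$. Let $a_0<a<a'<a^*$. For $b$ near $b^*$ both $A_1(a)B_1(b)$ and $A_1(a')B_1(b)$ exceed $1$, so $A_1$ has constant sign. In the same way $B_1$ has this same sign throughout. For another $b$ we have $A_1(a)B_1(b)<1<A_1(a')B_1(b)$, so $|A_1|$ is strictly increasing. These arguments apply to all three pairs $(A_1,B_1)$, $(A_2,C_1)$ and $(B_2,C_2)$.

Conjugating the matrix with rows $\alpha,\beta,\gamma$ by a constant diagonal matrix does not change the $M_i$. We use this to make $A_1,B_1,A_2,C_1$ positive. Now
\[
\det(\alpha(a),\beta(b_0),\beta(b))=-(A_2B_1+B_2),\qquad \det(\beta(b),\alpha(a_0),\alpha(a))=A_1B_2+A_2.
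\]
By the first paragraph, $A_2B_1+B_2$ has the sign of $B_2$, and $A_1B_2+A_2>0$. If $B_2$ were negative, these two inequalities would give $A_1B_1<1$ on all of $Q$, which is false. Hence all six functions are positive and strictly increasing on $Q$.

\smallskip
\emph{Step 2: a dichotomy for products.}
Let $M=u(a)v(b)w(c)$, where $u,v,w$ are positive and nondecreasing, and suppose that $M\lesssim1$ at every point below in some box. We claim that on a smaller box either $M$ is everywhere infinitesimal or $M\asymp1$ everywhere. In the second case $u,v,w$ have constant magnitude there.

If $M$ is infinitesimal at a point $P$ which is above, take the part of the box where all coordinates are smaller than those of $P$. Otherwise $M\gtrsim1$ at all points above. Apply Theorem~\ref{Thomsen} very near a point of $S$ in the box. Exchanging the indices $2$ and $3$ if necessary, and then increasing $b_2$ and $a_3$ slightly, we get
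\[
f(a_1,b_2)>f(a_2,b_1),\qquad f(a_3,b_1)>f(a_1,b_3),\qquad f(a_2,b_3)>f(a_3,b_2).
\]
So there are $c_1,c_2,c_3$ such that $(a_1,b_2,c_3)$, $(a_3,b_1,c_2)$, $(a_2,b_3,c_1)$ are above while $(a_2,b_1,c_3)$, $(a_1,b_3,c_2)$, $(a_3,b_2,c_1)$ are below. The product of the values of $M$ is the same for both triples of points. Hence $M(P)\asymp1$ at $P:=(a_1,b_2,c_3)$. By monotonicity, $M\asymp1$ on the three open segments going from $P$ to $S$ in the negative coordinate directions. These segments span a box on which $M\asymp1$.

\smallskip
\emph{Step 3: on some box in $Q$, the six partial derivatives}
\begin{align*}
\Theta_{A_1}&=B_1+B_2C_1,&\Theta_{B_1}&=A_1+A_2C_2,&\Theta_{C_1}&=A_2+A_1B_2,\\
\Theta_{A_2}&=C_1+B_1C_2,&\Theta_{B_2}&=C_2+A_1C_1,&\Theta_{C_2}&=B_2+A_2B_1
\end{align*}
\emph{have constant magnitude.}
This property is not affected by conjugation with a positive diagonal matrix. Since $M_i<\Theta<1$ below, Step 2 gives a box on which each $M_i$ is either infinitesimal or $\asymp1$. They are not all infinitesimal, because $\Theta>1$ above. Up to permuting the variables there are three cases.

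If $M_4\asymp1$, conjugate so that $A_1,B_2,C_1\asymp1$. The bounds on $M_1,M_2,M_3$ give $B_1,A_2,C_2\lesssim1$, and all six derivatives are $\asymp1$.

If $M_1,M_2\asymp1$, conjugate so that $A_1,B_1,A_2,C_1\asymp1$. The bounds on $M_4,M_5$ give $B_2,C_2\lesssim1$, and again all six derivatives are $\asymp1$.

In the last case $M_1\asymp1$ and the other four terms are infinitesimal. Pass to a small box whose closure lies in the present one and whose upper corner $(\bar a,\bar b,\bar c)$ is such that $(\bar a,\bar b,c_0)$ is below. Conjugate so that $A_1(\bar a)=1$. On the new box $A_1,B_1\asymp1$ and $A_1,B_1<1$, so
\begin{equation}\label{eq:ratio}
\frac{\Theta-M_1}{1-M_1}\asymp\frac{(A_2+B_2)(C_1+C_2)}{(1-A_1)+(1-B_1)}.
\end{equation}
An inequality between $A_2(a)$ and $B_2(b)$ at a point of $S$ persists, by monotonicity, on an open quadrant with corner $(a,b)$. So on a smaller box $A_2+B_2$ is within a factor $2$ of one fixed summand. We arrange the same for the denominator. The right side of~\eqref{eq:ratio} is then $\asymp$ to a product of three nondecreasing functions, each of a single variable. The left side is less than $1$ below and greater than $1$ above. By Step 2 the product is $\asymp1$ on a smaller box, and since its factors are nondecreasing each of them has constant magnitude. Thus $A_2+B_2$ and $C_1+C_2$ have constant magnitude. The claim follows from
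\[
\Theta_{A_1}\asymp\Theta_{B_1}\asymp1,\qquad\Theta_{A_2}\asymp\Theta_{B_2}\asymp C_1+C_2,\qquad\Theta_{C_1}\asymp\Theta_{C_2}\asymp A_2+B_2.
\]

\smallskip
\emph{Step 4: all difference quotients of $\Theta$ are comparable.}
The six derivatives are monotone. After shrinking the box of Step 3, there is therefore a real constant $H$ which bounds the ratio of any two values of each of them. For $I=[a,a']$ let $\mu_1(I)$ be the increment
\[
\Theta(a',b,c)-\Theta(a,b,c)=(A_1(a')-A_1(a))\Theta_{A_1}+(A_2(a')-A_2(a))\Theta_{A_2}
\]
at one fixed $(b,c)$. At any other $(b,c)$ the increment is within a factor $H$ of $\mu_1(I)$. Define $\mu_2$ and $\mu_3$ likewise. These are positive and additive functions of intervals.

Let $L$ be a real number larger than all ratios of partial derivatives of $F$, and consider intervals $I=[a,a+\delta]$ and $J=[b,b+L\delta]$ in the sides of a much smaller box. There is a $c$ with $(a+\delta,b,c)$ below and $(a,b+L\delta,c)$ above. Subtracting $\Theta(a,b,c)$ from $\Theta(a+\delta,b,c)<\Theta(a,b+L\delta,c)$ gives $\mu_1(I)\leq H^2\mu_2(J)$. For intervals $I,J$ of arbitrary lengths, divide $I$ into many pieces of equal length $\delta$, and find at least $|J|/(2L\delta)$ non-overlapping pieces of length $L\delta$ in $J$. We obtain
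\[
\mu_1(I)/|I|\leq2LH^2\,\mu_2(J)/|J|.
\]
The same holds for every ordered pair of distinct variables. So there is a positive $\nu\in\KK$ such that, on a box $Q_1$, all difference quotients of $\Psi:=(\Theta-1)/\nu$ in the coordinate directions lie between two positive real constants. As $\Psi$ takes both signs, it is finite. Its standard part is Lipschitz, has difference quotients bounded away from zero, and vanishes exactly on $S$.

\smallskip
\emph{Step 5: passage to real vectors.}
Repeat Step 1 with a new base point $O$, chosen so that the closure of the new box $Q$ lies in $Q_1$. We reuse the notation of Step 1. The new $\Theta$ satisfies
\[
1-\Theta(a,b,c)=\frac{\Psi(a,b,c)\,\Psi(O)^2}{\Psi(a,b_0,c_0)\Psi(a_0,b,c_0)\Psi(a_0,b_0,c)}
\]
on $[a_0,a^*)\times[b_0,b^*)\times[c_0,c^*)$. Hence $\Theta$ is finite there and its standard part is locally Lipschitz. Any two values of $A_1$ have a finite product exceeding $1$ with one and the same $B_1(b)$. So $A_1$, and likewise each of the six functions, has constant magnitude on $Q$, and $M_1,M_2,M_3\asymp1$. Conjugate so that $A_1,B_1,A_2,C_1\asymp1$. Since $M_4$ and $M_5$ are finite and $M_3\asymp1$, also $B_2,C_2\asymp1$.

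From now on we replace the six functions by their standard parts. They are positive, and they are locally Lipschitz because $A_1(a)=\Theta(a,b,c_0)/B_1(b)$, and so on. By Step 4, the real function $1-\Theta=\det(\alpha,\beta,\gamma)$ vanishes on $S\cap Q$, and its absolute value is locally bounded below by a positive multiple of $|F|$.

\smallskip
\emph{Step 6: smoothness.}
Consider the nonzero vector
\[
X:=\beta\times\gamma=(1-B_2C_2,\ \Theta_{A_1},\ \Theta_{A_2}).
\]
On $S$ it is orthogonal to $\alpha$, $\beta$ and $\gamma$. Its values at distinct points $(a,b_1,c_1)$ and $(a,b_2,c_2)$ of $S\cap Q$ are not proportional, since otherwise the determinant would vanish at $(a,b_1,c_2)\notin S$. As $\alpha(a)$ has first coordinate $1$, the two values of $(\Theta_{A_1},\Theta_{A_2})$ are independent as well.

At a point of $S$ where $A_1,A_2,B_1,B_2$ are differentiable, differentiating $\Theta=1$ along $S$ with $c$ fixed gives
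\[
(A_1'\Theta_{A_1}+A_2'\Theta_{A_2})f_b=(B_1'\Theta_{B_1}+B_2'\Theta_{B_2})f_a.
\]
Near any given $a$ we use this equation for two fixed points of differentiability $b_1\neq b_2$ and solve for $A_1',A_2'$. We find that these derivatives agree almost everywhere with smooth functions of $a$, of the $A_i(a)$ and of the $C_i(-f(a,b_j))$. So if all six functions are of class $C^k$, $k\geq0$, then the locally Lipschitz functions $A_1,A_2$ are of class $C^{k+1}$. By symmetry and induction, all six are smooth.

The smooth map $(a,b)\mapsto[X(b,-f(a,b))]\in\RR\PP^2$ sends the leaves of the web into the lines with coordinates $\alpha(a)$, $\beta(b)$ and $\gamma(c)$. If its differential kills $(\dot a,\dot b)$, then differentiating $\alpha\cdot X=\beta\cdot X=0$ gives $(\alpha'\cdot X)\dot a=(\beta'\cdot X)\dot b=0$. On $S$ the numbers $\alpha'\cdot X$ and $\beta'\cdot X$ are nonzero multiples of $\partial_a\Theta$ and $\partial_b\Theta$, which do not vanish by Step 5. The map is therefore a local diffeomorphism, and on a small open set it is a linearization.
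\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
The function $f_s$ is a positive power of the homogeneous polynomial
\[
h(a,b):=\begin{cases}(b-a)^{s-1}(a+b)&\text{if $s$ is odd,}\\(ab)^k(a+b)&\text{if $s=2k+2$.}\end{cases}
\]
In both cases $|h_a/h_b|$ equals $(sa+(s-2)b)/((s-2)a+sb)$ up to factors depending on one variable. The curvature is therefore
\[
s(s-2)\left(\frac1{((s-2)a+sb)^2}-\frac1{(sa+(s-2)b)^2}\right),
\]
which is nonzero for $0<a<b$.

Suppose $X$ is a linearization near some point. In the coordinates $a=e^u$, $b=e^v$ the translations $\tau_t(u,v)=(u+t,v+t)$ preserve the web, so $X\circ\tau_t$ is also a linearization for small $t$. By Theorem~\ref{Finite} these germs fall into finitely many projective classes. The set of $t$ for which $X\circ\tau_t$ is equivalent to a given linearization on a given disc is closed, because a projective transformation depends continuously on the images of four points in general position. By Baire's theorem one such set contains an interval. After translating and restricting $X$ we thus have $X\circ\tau_t=g_t\circ X$ for small $t$, where $g_t$ is a smooth local one-parameter group of projective transformations.

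Consequently there are a real $3\times3$ matrix $N$ and vectors $\alpha_0,\beta_0$ such that the leaves of the first two foliations are mapped into the lines with coordinates $e^{uN}\alpha_0$ and $e^{vN}\beta_0$. Fix a leaf of the third foliation and let $\gamma_0$ be its line. By a further translation we may assume that $h=1$ on this leaf. Let $\varphi(u)$ and $\psi(v)$ be the slopes of the images of $e^{uN}\alpha_0$ and $e^{vN}\beta_0$ in $\RR^3/\RR\gamma_0\cong\RR^2$. They record where the two lines meet the line $\gamma_0$. So they are nonconstant, and $\varphi(u)=\psi(v)$ along the leaf. Each is a quotient of two entire functions of exponential type which are real on the real axis.

The complex curve $\Sigma:=\{(u,v)\in\CC^2:h(e^u,e^v)=1\}$ is connected. Indeed, $\zeta=e^{v-u}$ presents it as a covering of $\{\zeta\in\CC:\zeta h(1,\zeta)\neq0\}$ with sheets
\[
u=-\tfrac1D\log h(1,\zeta),\qquad v=u+\log\zeta,\qquad\text{where }D:=\deg h.
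\]
The translations by $\frac{2\pi i}{D}(1,1)$ and $(0,2\pi i)$ generate a group which is transitive on the sheets. The first is the monodromy of a loop around the simple zero $\zeta=-1$ of $h(1,\zeta)$. The second is, up to a multiple of the first, the monodromy of a loop around $\zeta=0$.

By analytic continuation $\varphi(u)=\psi(v)$ on all of $\Sigma$. Since $\Sigma$ is invariant under adding $2\pi i$ to either coordinate, $\varphi(u)=\Phi_1(e^u)$ and $\psi(v)=\Phi_2(e^v)$ with $\Phi_1,\Phi_2$ meromorphic on $\CC\setminus\{0\}$. A nonzero entire function of exponential type has $O(R)$ zeros in the disc of radius $R$. Hence the periodic functions $\varphi$ and $\psi$ take each value only finitely often in a period strip. By Picard's theorem $\Phi_1$ and $\Phi_2$ have no essential singularities. They are therefore nonconstant real rational functions, and
\[
\Phi_1(a)=\Phi_2(b)\qquad\text{on the curve }h(a,b)=1.
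\]

Let $s$ be odd. For large $a$ we have $h(a,a)=0$ and $h(a,a\pm1)>1$. So $h(a,b)=1$ has a solution $b$ in each of the intervals $(a-1,a)$ and $(a,a+1)$, and $\Phi_2$ takes the same value at both. This is impossible, since $\Phi_2$ is strictly monotone near $+\infty$.

Let $s=2k+2$ with $k\geq2$. The curve $h=1$ has a branch $a=t^{-k}$, $b=t^{k+1}g$, where $g^k(1+t^{2k+1}g)=1$. Here $g=1-t^{2k+1}/k+\cdots$ is a power series in $t^{2k+1}$. After composing $\Phi_1$ and $\Phi_2$ with the same M\"obius transformation we may assume that $\Phi_2(b)=b^r+O(b^{r+1})$ with $r\geq1$. Since $k+1$ does not divide $2k+1$, the powers $t^{r(k+1)}$ and $t^{r(k+1)+2k+1}$ occur in $\Phi_2(t^{k+1}g)$ with coefficients $1$ and $-r/k$. But $\Phi_1(t^{-k})$ is a series in $t^k$, so $k$ divides $2k+1$. This contradicts $k\geq2$.
\end{proof}

\begin{example}
Nonzero curvature alone is not an obstruction, and the last step does need $k\geq2$. For $k=1$ we have $h=ab(a+b)$. If $a\neq b$, the points $(a,a^3)$, $(b,b^3)$ and $(0,-c)$ are collinear exactly when $c=ab(a+b)$. By projective duality the web of $h$ is linearizable on $0<a<b$, although its curvature vanishes nowhere there.
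\end{example}

\end{document}
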